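\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amscd,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\co{\colon\thinspace}
\def\ph{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\AC}{AC}

\begin{document}
\title{Families of embeddings with Stein images}
\author{Claude}
\date{Autonomous unpublished manuscript}
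\begin{abstract}
The ambient existence theorem for Stein manifolds is extended to families with any number of parameters, in all dimensions. For an open manifold, the space of codimension-0 embeddings with Stein image is weakly equivalent to a union of components of the space of all embeddings. For a compact domain, it is the homotopy fiber product of the smooth embeddings and the abstract Stein structures over the almost-complex structures. This reduces isotopy through Stein domains to smooth isotopy and Stein homotopy. The images can be taken biholomorphic to Runge domains in a preassigned tame family of Stein manifolds. Apart from this last assertion, the results also hold in nonintegrable almost-complex manifolds.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Grauert \cite{Gra}, a complex manifold is {\em Stein} precisely when it carries a strictly plurisubharmonic exhaustion. Eliashberg \cite{E} used this description to reduce the existence of Stein structures to handle theory, with an extra framing condition in complex dimension 2. One can also look for Stein manifolds inside a given complex manifold $X$. Gompf showed that this problem is no harder than the abstract one: an open subset of a complex surface can be isotoped onto a Stein open subset exactly when the almost-complex structure that it inherits is homotopic to a Stein structure \cite[Theorem~1.1]{G}. He proved corresponding statements for handlebodies and for plurisubharmonic Morse functions \cite[Theorems~2.1, 7.9, 7.10]{G}. In arbitrary dimension, the principle follows from work of Cieliebak and Eliashberg \cite[Theorem~13.8]{CE}.

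These are existence theorems. They do not say whether the Stein subset is unique in its isotopy class, or whether it can be chosen continuously as the embedding, the model Stein structure or the complex structure of $X$ varies. We show that the reduction of the ambient problem to the abstract one holds with arbitrarily many parameters. The main result is Theorem~\ref{main}. We begin with its simplest consequence. For a smooth $2n$-manifold $U$ and a complex $n$-manifold $(X,J_X)$, let $\Emb(U,X)$ be the space of smooth embeddings, and let $\Emb_{\St}(U,X)$ consist of those with Stein image.

\begin{thm}\label{open}
The inclusion of $\Emb_{\St}(U,X)$ in $\Emb(U,X)$ is a weak homotopy equivalence onto a union of path components. These components consist of the embeddings $f$ for which $f^*J_X$ is homotopic to a Stein structure. In particular, isotopic Stein open subsets of $X$ are isotopic through Stein open subsets.
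\end{thm}

\noindent Theorem~1.1 of \cite{G} identifies the image on $\pi_0$ when $n=2$. We prove Theorem~\ref{open} in Section~\ref{Proof}. The condition on $f^*J_X$ is often automatic:

\begin{cor}
If $n>2$ and $U$ has an exhausting Morse function with all indices $\le n$, then $\Emb_{\St}(U,X)\subset\Emb(U,X)$ is a weak homotopy equivalence. The same holds for orientation-preserving embeddings of a Stein surface $U$ with $H^2(U;\Z)=0$, such as a Stein exotic $\R^4$.
\end{cor}

\begin{proof}
In the first case, every almost-complex structure on $U$ is homotopic to a Stein structure \cite{E}. In the second, $U$ has the homotopy type of a 2-complex, so obstruction theory gives just one homotopy class of almost-complex structures with the given orientation.
\end{proof}

An isotopy of an open manifold has no control at infinity, and this is why no invariant of Stein structures appears in Theorem~\ref{open}. For compact domains, the Stein homotopy class is an invariant. Section~\ref{Statements} gives the principle in that setting (Theorem~\ref{compact}), and then states the main theorem, which covers infinite topology while keeping control at infinity. It also keeps some of the holomorphic structure: each image is biholomorphic to a Runge domain in the corresponding model Stein manifold. A companion result, Theorem~\ref{almost}, removes integrability altogether. In Section~\ref{Apps} we deduce a criterion for two embedded Stein domains to be isotopic through Stein domains, and show that an embedded Stein domain can be continued along any homotopy of the ambient almost-complex structure.

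Several earlier results are close to ours. Forstneri\v c and Slapar \cite{FSl} make maps holomorphic by shrinking the source, alternating Eliashberg's handle attachment with holomorphic approximation; see also \cite[Theorem~8.43]{CE}. They allow compact families of maps, but with one source manifold and one handle decomposition. Our passage through a critical level follows their scheme. Cieliebak and Eliashberg compare Stein and Weinstein structures in 1-parameter families, and in larger families over a fixed function with at worst birth-death singularities \cite[Theorems~1.1 and 1.2]{CE}. The difficulty with more parameters, emphasized in \cite{C}, is that the plurisubharmonic functions acquire arbitrarily complicated singularities, so that there are no handle decompositions to work with. We handle this in two steps. A lemma of Weiss on microfibrations reduces the problem to a single function with isolated, but degenerate, critical points. (Microfibrations over the space of functions appear for Weinstein structures in \cite{C}.) Then we construct a substitute for the core of a handle at such a point, together with thin pseudoconvex neighborhoods of it. This is done in Section~\ref{Cores}, after the background of Section~\ref{Back}. Section~\ref{Proof} completes the proofs. We work with exhausting functions throughout, and do not treat the noncompact boundaries allowed in \cite[Theorem~7.9]{G}.

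Manifolds have no boundary unless otherwise stated, and embeddings need not be proper. Spaces of maps and tensors have the topology of $C^\infty$ convergence on compact sets. A {\em family} is a continuous map into such a space, and an {\em isotopy} is a path of embeddings. A {\em diffeotopy} is a path of diffeomorphisms starting at the identity. ``Near'' a set means on some neighborhood of it.

\section{Embedding families of Stein manifolds}\label{Statements}

Let $\AC(V)$ denote the space of almost-complex structures on $V$. For $J\in\AC(V)$, the {\em Levi form} of a function $u$ is
$$\cL u(v)=\cL_Ju(v)=-d(du\circ J)(v,Jv).$$
We call $u$ {\em $J$-convex} if $\cL u(v)>0$ for all $v\ne0$. We call it {\em level convex} if this holds for those $v\neq0$ with $du(v)=du(Jv)=0$. Level convexity means that $u$ is $J$-convex at its critical points and has strictly pseudoconvex level sets elsewhere. A level convex exhaustion becomes $J$-convex after reparametrizing its target (Section~\ref{Back}).

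Let $W$ be a compact $2n$-manifold with boundary. Let $\St(W)\subset\AC(W)$ be the space of {\em Stein domain} structures, that is, integrable $J$ admitting a $J$-convex function with $\partial W$ as its regular maximal level set. Let $\Emb_{\St}(W,X)$ consist of the embeddings with $f^*J_X\in\St(W)$. Finally, let $\cF(W,X)$ be the space of triples $(J,f,I)$ with $J\in\St(W)$, $f\in\Emb(W,X)$, and $I$ a path in $\AC(W)$ from $J$ to $f^*J_X$.

\begin{thm}\label{compact}
The map $\Emb_{\St}(W,X)\to\cF(W,X)$ given by constant paths is a weak homotopy equivalence. That is, the following square is homotopy cartesian:
$$\begin{CD}
\Emb_{\St}(W,X) @>>> \Emb(W,X)\\
@VVV @VVV\\
\St(W) @>>> \AC(W).
\end{CD}$$
\end{thm}

For the general statement, let $V$ be a $2n$-manifold, $P$ a compact polyhedron and $Q\subset P$ a subpolyhedron, possibly empty. An {\em exhaustion} for a family $J_s\in\AC(V)$, $s\in P$, is a family of functions $\ph_s$, level convex for $J_s$, such that $\ph\co P\times V\to[0,\infty)$ is proper. Families of Stein structures admitting an exhaustion are called {\em tame} (cf.\ \cite{FS}). Critical points are allowed to escape to infinity as $s$ varies. We call an exhaustion {\em generic} if each $\ph_s$ has isolated critical points. Every exhaustion can be perturbed to a generic one (Section~\ref{Back}). Since we only move an open subset within itself, we can dispense with $X$ by pulling its structure back to $V$.

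\begin{de}
A {\em triple} for $J,J'\in\AC(V)$ consists of embeddings $h,k\co V\to V$ and a path $I$ in $\AC(V)$ from $h^*J$ to $k^*J'$. It is {\em straight} on a subset of $V$ if $I$ is constant at each point of that subset.
\end{de}

\noindent If the triple is straight on an open set $O$, then $k\circ h^{-1}$ is a biholomorphism from $(h(O),J)$ to $(k(O),J')$.

\begin{thm}\label{main}
Let $J_s$ and $J'_s$, $s\in P$, be families of complex structures on $V$, and let $\ph_s$ be a generic exhaustion for $J_s$. Let $I_s$ be a family of paths in $\AC(V)$ from $J_s$ to $J'_s$, constant for $s\in Q$. Then there is a family of triples $(h_{s,t},k_{s,t},I_{s,t})$ for $J_s,J'_s$, where $t\in[0,1]$, equal to $(\id,\id,I_s)$ when $t=0$ or $s\in Q$, such that:
\begin{itemize}
\item[(a)] $\ph_s$ is level convex for $h_{s,t}^*J_s$, so these form a tame family of Stein structures;
\item[(b)] the triples with $t=1$ are straight on $V$;
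\item[(c)] $h_{s,t}$ and $k_{s,t}$ are diffeomorphisms of $V$ for $t<1$, and $h_{s,1}(V)$ is Runge in $(V,J_s)$.
\end{itemize}
If each $I_s$ is constant on $\{\ph_s\le a'\}$ and $a<a'$, we can also arrange that on $\{\ph_s\le a\}$ all the triples are straight and $k_{s,t}=\id$.
\end{thm}

Given embeddings $f_s\co V\to X$, we apply this with $J'_s=f_s^*J_X$. Then $f_s\circ k_{s,t}$ isotopes $f_s(V)$ within itself onto a Stein open subset biholomorphic to $(h_{s,1}(V),J_s)$. The structure $J_X$ may also depend on $s$. For nonintegrable structures there are no biholomorphisms to be expected, but the rest of the theorem survives:

\begin{thm}\label{almost}
Let $J_s,J'_s,\ph_s,I_s$ be as in Theorem~\ref{main}, except that neither $J_s$ nor $J'_s$ need be integrable. Then there are families of almost-complex structures $J_{s,t}$, embeddings $k_{s,t}\co V\to V$, and paths $I_{s,t}$ from $J_{s,t}$ to $k_{s,t}^*J'_s$, equal to $(J_s,\id,I_s)$ when $t=0$ or $s\in Q$, such that $\ph_s$ is level convex for $J_{s,t}$, each $I_{s,1}$ is constant, and $k_{s,t}$ is a diffeomorphism for $t<1$. Theorems~\ref{open} and \ref{compact} hold for every almost-complex $X$ if integrability is dropped from the definition of a Stein structure.
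\end{thm}

\section{Applications}\label{Apps}

On path components, Theorem~\ref{compact} gives the uniqueness statement that accompanies Gompf's existence theorem.

\begin{cor}
Two embeddings $f_0,f_1\in\Emb_{\St}(W,X)$ are isotopic through embeddings with Stein image if and only if there are a smooth isotopy $f_t$ between them and a path in $\St(W)$ from $f_0^*J_X$ to $f_1^*J_X$ that is homotopic in $\AC(W)$, rel endpoints, to the path $f_t^*J_X$. If $W$ has the integral homology of a point, it suffices that $f_0,f_1$ be smoothly isotopic and that $f_0^*J_X,f_1^*J_X$ be homotopic in $\St(W)$.
\end{cor}

\begin{proof}
The first assertion describes when two points of $\cF(W,X)$ with constant paths lie in the same component. For the second, the almost-complex structures with a given orientation are the sections of a bundle with connected structure group and simply connected fiber, homotopy equivalent to ${\rm SO}(2n)/{\rm U}(n)$. When $W$ is acyclic, obstruction theory shows that evaluation at a point is a weak equivalence from the space of sections to the fiber. Thus any two paths in $\AC(W)$ with the same endpoints are homotopic.
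\end{proof}

\noindent The second assertion applies, for example, to the contractible domains in $\C^2$ and the pseudoconvex corks of \cite[Sections~3 and 5]{G}.

Next we vary the ambient structure. Call an embedding $f\co W\to X$ {\em $J$-convex}, for $J\in\AC(X)$, if some $f^*J$-convex function has $\partial W$ as its regular maximal level set.

\begin{cor}
For any $2n$-manifold $X$, the projection
$$\{(J,f)\mid f\co W\to X\text{ is a $J$-convex embedding}\}\to\AC(X)$$
is a Serre fibration. In particular, an embedded Stein domain can be continued through Stein domains along any path of complex structures on $X$.
\end{cor}

\begin{proof}
Let $J_{\sigma,\tau}\in\AC(X)$ be parametrized by $\Sigma\times[0,1]$ for a disk $\Sigma$, and let $f_\sigma$ be a family of $J_{\sigma,0}$-convex embeddings. Choose corresponding functions $\ph_\sigma$ with maximum 1 by a partition of unity, and perturb them to have isolated critical points. Form $V$ by adding an open collar to $W$. Extend the $f_\sigma$ over $V$ with thin collar images, so that $\ph_\sigma$ extends, up to an additive constant, to a generic exhaustion for $f_\sigma^*J_{\sigma,0}$ having $W$ as a regular sublevel set. Apply Theorem~\ref{almost} with $s=(\sigma,\tau)$, $Q=\Sigma\times\{0\}$, $J_s=f_\sigma^*J_{\sigma,0}$, $J'_s=f_\sigma^*J_{\sigma,\tau}$ and the obvious paths. Then $f_\sigma\circ k_{s,1}|W$ is the required lift.
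\end{proof}

Even without parameters, Theorem~\ref{almost} extends the ambient existence theorem. (See \cite[Section~2]{CE2} for the question of how much of Eliashberg's theory survives without integrability.)

\begin{cor}
Let $U$ be an open subset of an almost-complex manifold $(X,J)$. If $J|U$ is homotopic to a Stein structure, then $U$ is isotopic within itself to an open subset with a $J$-convex exhaustion. \qed
\end{cor}

There is also an abstract counterpart of Theorem~\ref{open}.

\begin{cor}
For an open manifold $V$, the inclusion of the space of all Stein structures in $\AC(V)$ is a weak homotopy equivalence onto a union of path components.
\end{cor}

\begin{proof}
Consider a disk of positive dimension in $\AC(V)$ whose boundary consists of Stein structures $J'_s$. We may assume its center is a Stein structure $J$. Apply Theorem~\ref{main} over the boundary sphere, with $J_s=J$ and $I_s$ the radii. At time $t$, replace each radius by the path $h_{s,t'}^*J$, $0\le t'\le t$, followed by $I_{s,t}$. The new boundary values $k_{s,t}^*J'_s$ are Stein, by (c) for $t<1$ and by (a) and (b) for $t=1$. The final disk consists of Stein structures.
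\end{proof}

\begin{remark}
The corner $\St(W)$ cannot be dropped from Theorem~\ref{compact}. The 8-ball has a Stein structure that is not Stein homotopic to the standard one \cite{SS}. The theorem realizes it, up to Stein homotopy, by a ball in $\C^4$, which is isotopic to a round ball smoothly but not through Stein domains. Nor can the embeddings $h_{s,t}$ be dropped from Theorem~\ref{main}, since $\C^n$ does not embed holomorphically in a ball. We do not know whether a compact Stein domain with a smooth embedding in $\C^2$, respecting the homotopy class of its complex structure, always embeds holomorphically without deformation. That would embed every compact bordered Riemann surface in $\C^2$.
\end{remark}

\section{Background: convexity, approximation and microfibrations}\label{Back}

In any coordinates, and for any almost-complex structure,
\begin{equation}\label{coords}
\cL u(v)=D^2u(v,v)+D^2u(Jv,Jv)+du(b(v)),
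\end{equation}
where $b$ is quadratic in $v$ and depends only on $J$ and its first derivatives. Hence
\begin{equation}\label{chain}
\cL(\theta\circ u)(v)=\theta'\,\cL u(v)+\theta''\,\big(du(v)^2+du(Jv)^2\big).
\end{equation}
If $u$ is level convex on a compact set, it follows that $\theta\circ u$ is $J$-convex there whenever $\theta'>0$ and $\theta''/\theta'$ is large enough. This is uniform in compact families, so an exhaustion becomes $J_s$-convex after composition with a single function $\theta$. On compact sets, level convexity is open in $(J,u)$ for the $C^1\times C^2$ topology. If $J$ is integrable, $u\ge0$ is proper, and $\cL u\ge0$ and $\cL\ph>0$ on $\{u\le\eps\}$, then $\{u<\eps\}$ is Stein, being exhausted by $\ph+(\eps-u)^{-1}$.

For complex structures $J_0,J_1$ on a vector space, the map
\begin{equation}\label{T}
T(J_0,J_1)=\tfrac12(1-J_1J_0)
\end{equation}
satisfies $TJ_0=J_1T$. It is the identity when $J_0=J_1$, so is invertible when they are close. We also use the following known results.

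\smallskip
{\em Genericity.} Germs of functions with a nonisolated critical point have infinite codimension: for each $q$, their jets of some order lie in an invariant algebraic set of codimension $>q$ \cite{T}. By jet transversality, in a generic smooth family with finitely many parameters, every function has isolated critical points. Given an exhaustion, embed $P$ in some $\R^N$ and approximate $\ph$, in the fine topology on its 2-jets along $V$, by the restriction of such a family. The result is a generic exhaustion.

\smallskip
{\em Totally real embeddings} (Gromov \cite[\S2.4.5]{Gro}; see \cite[\S19.4]{EM}). Let $\Delta$ be a compact manifold with boundary, of dimension $\le n$. A {\em formal totally real embedding} into an almost-complex $2n$-manifold is an embedding $e$ of $\Delta$ with a path of bundle monomorphisms covering $e$, from a totally real one to $de$. It is {\em genuine} if the path is constant. A family of these over a disk $\Sigma$ that is genuine near a closed subset of $\Sigma\times\Delta$ can be deformed to a genuine family, by a deformation that is fixed near that subset and moves the embeddings by an arbitrarily $C^0$-small amount.

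\smallskip
{\em Flat extension} (cf.\ \cite{HW}). A smooth map from a totally real $n$-submanifold of a complex $n$-manifold to a complex manifold extends to a map whose $\bar\partial$ vanishes to infinite order along the submanifold. The Taylor series of the extension along the submanifold is unique.

\smallskip
{\em The $L^2$ estimate} (H\"ormander; see \cite{D}). If $\Omega$ ranges over the Stein open subsets contained in a fixed compact subset of a Stein manifold, then every $\bar\partial$-closed $(0,1)$-form $v\in L^2(\Omega)$ is $\bar\partial w$ for some $w$ with $\|w\|_{L^2(\Omega)}\le C\|v\|_{L^2(\Omega)}$, where $C$ is independent of $\Omega$. (Use a fixed K\"ahler metric, and a large multiple of a strictly plurisubharmonic function as the weight.)

\smallskip
{\em Retractions} \cite[Theorems~2.4.1 and 3.3.3]{F}. A Stein manifold embeds in some $\C^N$ as a holomorphic retract of an open set.

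\smallskip
{\em Hamilton's theorem} (\cite{Ha}, \cite{GK}; with parameters, \cite[Theorem~3.1]{FS}). Let $D$ be a relatively compact, smooth, strictly pseudoconvex domain in a Stein manifold $(S,J)$. Let $J_p$ be a family of complex structures on $\cl D$ with $J_{p_0}=J$. Then for $p$ near $p_0$ there is a family of holomorphic embeddings $(D,J_p)\to(S,J)$, equal to the inclusion at $p_0$.

\smallskip
{\em Weiss's lemma} \cite[Lemma~2.2]{W}. A map $E\to P$ is a {\em microfibration} if, for each disk $\Sigma$ and map $\Sigma\times[0,1]\to P$, every lift over $\Sigma\times\{0\}$ extends over $\Sigma\times[0,\eps]$ for some $\eps>0$. A microfibration with nonempty, weakly contractible fibers is a Serre fibration. When $P$ is a polyhedron, every section over a subpolyhedron therefore extends over $P$.

\section{Cores of degenerate critical points}\label{Cores}

In this section, $\ph\co V\to\R$ is a fixed function that is proper and bounded below, with isolated critical points. We fix $\alpha<0<\beta$ such that 0 is the only critical value in $[\alpha,\beta]$. We are given a family of almost-complex structures $J$, parametrized by a disk $\Sigma$, for which $\ph$ is $J$-convex. The parameter $\sigma\in\Sigma$ is suppressed: all constructions are continuous in it, and all constants are uniform. Write $\lambda=-d\ph\circ J$. A submanifold on which $\lambda$ vanishes is totally real, since $d\lambda$ vanishes on it and is positive on complex lines. We write as if there were one critical point $p$ on level 0. If there are several, they are treated simultaneously in disjoint charts.

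\begin{lem}\label{core}
After pulling $J$ back by a diffeotopy supported arbitrarily close to $p$, during which $\ph$ stays $J$-convex, we can find the following: a chart $(x,y)$ identifying a set $B$ with the open ball of radius 2 in $\R^\ell\times\R^{2n-\ell}$, where $\cl B\subset\{\ph<\beta\}$, a vector field $Y$ on $V$, and a function $\zeta\ge0$ on $V$. With $L=\{y=0\}\subset B$, they satisfy:
\begin{itemize}
\item[(i)] $\lambda$ vanishes on $TL$;
\item[(ii)] $Y\ph\ge0$, $Y\zeta\ge0$ and $Y|y|^2\ge0$, with $Y\ph>0$ on $\{\alpha\le\ph\le\beta\}-\{p\}$;
\item[(iii)] $\{\zeta=0,\ \ph\ge\alpha\}$ is a compact subset of the open unit ball $B'\subset B$, and $p\in L\cap\{\zeta=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be the Hessian of $\ph$ at $p$. The form $H(\cdot,\cdot)+H(J\cdot,J\cdot)$ is a $J$-invariant inner product. It represents $H$ by a self-adjoint operator $\hat H$ with $\hat HJ=J(1-\hat H)$. Let $E$ and $E^+$ be the sums of the eigenspaces with nonpositive and positive eigenvalues. These are $H$-orthogonal, and $JE\subset E^+$. Their dimensions depend only on $H$, so they vary continuously and form trivial bundles over $\Sigma$. The Morse lemma with parameters gives coordinates centered at $p$, with $x$-space and $y$-space tangent to $E$ and $E^+$, in which
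$$\ph=\ph_0(x)+|y|^2.$$
Put $L_0=\{y=0\}$. For small $x$, the space $JT_{(x,0)}L_0$ lies in the graph $\{(S(x)y,y)\}$ of a linear map $S(x)$ depending smoothly on $x$, with $S(0)=0$. Let
$$\kappa_t(x,y)=\big(x+t\,\chi\big((x,y)/\delta\big)S(x)y,\ y\big),$$
where $\chi$ is a cutoff function equal to 1 near the origin. Then $\kappa_t-\id$ is $O(\delta)$ in $C^1$ and bounded in $C^2$, and $d\ph=O(\delta)$ on its support. Thus $\ph\circ\kappa_t^{-1}\to\ph$ in $C^2$ as $\delta\to0$, so $\ph$ is $\kappa_t^*J$-convex for small $\delta$. Replace $J$ by $\kappa_1^*J$. Near $p$, the spaces $JTL_0$ now lie in the $y$-directions, on which $d\ph$ vanishes along $L_0$. So $\lambda$ vanishes on $TL_0$ in a small coordinate ball $B_0$.

Let $Y_0$ be the gradient of $\ph$ for a metric that is Euclidean on $B_0$, cut off above level $\beta$. Let $\psi$ be its time-1 flow. Put $\zeta_0=\eta\circ\ph\circ\psi$, where $\eta$ is smooth, nondecreasing and zero exactly on $(-\infty,0]$. These satisfy (ii). As $\eps\to0$, the compact sets $\{\zeta_0=0,\ \ph\ge-\eps\}$ decrease to $\{p\}$. Fix a small $\eps$ for which this set lies in the open ball of half the radius of $B_0$.

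It remains to stretch the picture down to level $\alpha$. Define $Z$ by $\iota_Zd\lambda=\lambda$. At regular points, $Z\ph=d\lambda(Z,JZ)>0$. For any function $\mu$, the Lie derivative of $\lambda$ along $\mu Z$ is $\mu\lambda$, so the flow of $\mu Z$ preserves $\ker\lambda$. Take $\mu=-\nu(\ph)/Z\ph$, with $\nu\ge0$ supported in an interval of regular values below $0$. The time-1 map $\Phi$ sends level sets to level sets, and for suitable $\nu$ it sends $\{\ph\ge-\eps\}$ onto $\{\ph\ge\alpha\}$. Push the chart $B_0$, the field $Y_0$ and the function $\zeta_0$ forward by $\Phi$, and rescale the coordinates.
\end{proof}

On $B$, put $\Xi=(y,\zeta)$ and $r=|\Xi|$. Our substitute for the core of a handle is the compact set $M=\{r=0,\ \ph\ge\alpha\}\subset L\cap B'$. For $\alpha<\gamma<0$ and $\delta\ge0$, let
$$K(\gamma,\delta)=\{\ph\le\gamma\}\cup\{z\in\cl B'\mid r(z)\le\delta\},\qquad K(\gamma)=K(\gamma,0)=\{\ph\le\gamma\}\cup M.$$
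The next lemma replaces Eliashberg's main lemma. The differential inequality for the profile $F$ is a variant of the equation of Struwe used in \cite{CE} and \cite[Section~2]{CE2}.

\begin{lem}\label{surround}
Let $\alpha<\gamma'<\gamma<0$. Keep the chart, $Y$ and $\zeta$, and let $J$ be any almost-complex structure such that, on an open set $O\supset K(\gamma)$, $\ph$ is $J$-convex and $\lambda$ vanishes on $TL$. Then there is $R>1$ such that for all small $\delta>0$ there is a smooth function $u\ge0$ on $V$ satisfying:
\begin{itemize}
\item[(i)] $K(\gamma',\delta)\subset\{u=0\}\subset K(\gamma,R\delta)$;
\item[(ii)] $\cL u\ge0$ on $O$, and $Yu\ge0$;
\item[(iii)] outside a compact subset of $B$, $u=\theta\circ\ph$ with $\theta$ nondecreasing and unbounded.
\end{itemize}
For the family of Lemma~\ref{core}, with $O=V$, the functions $u$ can be chosen to form a family.
\end{lem}

\begin{proof}
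Choose $\chi\co V\to[0,1]$ with compact support in $B\cap O$, equal to 1 near $M$. Where $r>0$, put
$$D(v)=\big(|d\Xi(v)|^2-dr(v)^2\big)+\big(|d\Xi(Jv)|^2-dr(Jv)^2\big).$$
Both terms are nonnegative, and $dr$ is bounded on $\supp\chi$. We have
$$D^2r(v,v)=r^{-1}\big(|d\Xi(v)|^2-dr(v)^2\big)+\langle\Xi/r,D^2\Xi(v,v)\rangle,$$
so (\ref{coords}) gives a constant $C\ge1$ for which
\begin{equation}\label{Lr}
\cL r(v)\ge D(v)/r-C|v|^2\qquad\text{on }\supp\chi\cap\{r>0\}.
\end{equation}
After enlarging $C$, we also have near $M$
\begin{equation}\label{two}
|v|^2\le C\big(|d\Xi(v)|^2+|d\Xi(Jv)|^2\big),\qquad d\ph(v)^2\le C\big(|d\Xi(Jv)|^2+r^2|v|^2\big).
\end{equation}
The first inequality holds because $L$ is totally real. The second holds because $d\ph(v)=\lambda(Jv)$, and the $dx$-coefficients of $\lambda$ vanish on $L$.

By (\ref{Lr}), $\cL(\chi r)$ is bounded below on unit vectors. We can therefore fix $0<\eps\le1$ so small that $\eps\chi r\le\gamma-\gamma'$, that $\ph+\eps\chi r$ is $J$-convex on $\supp\chi\cap\{r>0\}$, and that $Y(\ph+\eps\chi r)>0$ on $\{\ph\ge\alpha\}\cap\supp\chi-\inter\{\chi=1\}$. (This last set is compact and misses $p$.)

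Let $\eta$ be smooth and nondecreasing, zero exactly on $(-\infty,0]$, and equal to 1 on $[1,\infty)$. Define $F$ on $(1,\infty)$ by
$$F'(\rho)=\eps\,\eta(\log\rho/\log R)^{-1/2},\qquad F(\rho)=\eps\rho\ \text{ for }\rho\ge R.$$
Then $F'\ge\eps$ and $F(\rho)\le\eps\rho$. Since $\eta(t)=O(t^2)$, we have $F(\rho)\to-\infty$ as $\rho\to1$. Also $-2\rho F''/F'^3=\rho\,(F'^{-2})'=\eps^{-2}\eta'/\log R$, so we can fix $R$ large enough that
\begin{equation}\label{struwe}
\rho F''\ge-F'^3/4C.
\end{equation}
The function $F_\delta(\rho)=\delta F(\rho/\delta)$ satisfies the same three inequalities. Take $\delta$ so small that the points of $\supp\chi\cup\cl B'$ with $\ph\ge\alpha$ and $r\le R\delta$ lie in $B'\cap\inter\{\chi=1\}$ and satisfy (\ref{two}), and that $R\delta\le\eps^2/6C^3$. On $\{\ph\ge\alpha\}$ put
$$A=\ph+\chi F_\delta(r),$$
with $A=-\infty$ at points of $\supp\chi$ where $r\le\delta$, and $A=\ph$ off $\supp\chi$. This is continuous into $[-\infty,\infty)$. Where it is finite it is smooth, and $YA\ge0$ by the choice of $\eps$ and because $Yr^2\ge0$.

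We claim that $A$ is level convex wherever it is finite on $\supp\chi$. For $r\ge R\delta$ this follows from the choice of $\eps$. Suppose $\delta<r\le R\delta$, and let $v\ne0$ satisfy $dA(v)=dA(Jv)=0$. Rotating $v$ in its complex line does not change Levi forms, so we may assume $d\ph(Jv)=0$. Then $dr(Jv)=0$ and $dr(v)=-d\ph(v)/F_\delta'$. Writing $D=D(v)$, we obtain from (\ref{two})
$$|v|^2\le C\big(D+\eps^{-2}d\ph(v)^2\big),\qquad d\ph(v)^2\le C\big(D+r^2|v|^2\big).$$
Substituting the first into the second and using $r\le\eps/2C$ gives $d\ph(v)^2\le2CD$, and hence $|v|^2\le3C^2\eps^{-2}D$. Now (\ref{chain}), (\ref{Lr}) and (\ref{struwe}) give
$$\cL A(v)-\cL\ph(v)\ \ge\ F_\delta'\Big(\frac Dr-C|v|^2-\frac{d\ph(v)^2}{4Cr}\Big)\ \ge\ F_\delta'\,D\Big(\frac1{2r}-\frac{3C^3}{\eps^2}\Big)\ \ge\ 0,$$
proving the claim.

Finally, let $\theta$ vanish on $(-\infty,\gamma]$, with $\theta'(t)=\exp\big(\Lambda t-(t-\gamma)^{-1}\big)$ for $t>\gamma$, so that $\theta''\ge\Lambda\theta'$. Put $u=\theta\circ A$. This vanishes on $\{\alpha\le\ph\le\gamma'\}$ since $A\le\ph+\gamma-\gamma'$, and we extend it by zero over $\{\ph\le\alpha\}$. The set $\supp\chi\cap\{A\ge\gamma\}$ is compact, so (ii) holds for large $\Lambda$ by (\ref{chain}). If $u=0$ at a point where $\ph>\gamma$, then $\chi F_\delta(r)<0$ there, so $r<R\delta$. This proves (i), and (iii) is clear.
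\end{proof}

\begin{lem}\label{shrink}
Let $J$ be the family of Lemma~\ref{core}, let $\alpha<\gamma<0$, and let $O$ be a neighborhood in $\Sigma\times V$ of the union of the sets $\{\sigma\}\times K(\gamma)$. Then there are $\eps>0$ and a family of diffeotopies $\kappa_t$ supported in $\{\alpha<\ph<\beta\}$, such that $\ph$ is level convex for $\kappa_t^*J$ and $\{\sigma\}\times\kappa_1(\{\ph\le\eps\})\subset O$.
\end{lem}

\begin{proof}
Take $u$ from Lemma~\ref{surround}, with $\delta$ so small that its zero set lies in $\inter O$. Choose $0<\eps<\beta'<\beta$ with $u=\theta\circ\ph$ on $\{\ph\ge\beta'\}$. After multiplying $u$ and $\theta$ by a large constant, $\{\ph+u\le\eps\}$ lies in $O$. Let $\tilde\theta$ be nondecreasing, zero on $(-\infty,\eps]$ and equal to $\theta$ on $[\beta',\infty)$. The functions
$$\ph_t=(\id+t\tilde\theta)^{-1}\circ(\ph+tu),\qquad 0\le t\le1,$$
are level convex, since $\ph+tu$ is $J$-convex. They agree with $\ph$ outside a compact subset of $\{\alpha<\ph<\beta\}-\{p\}$, and on that subset $Y\ph_t>0$. The flow $\kappa_t$ of $-(\partial_t\ph_t/Y\ph_t)Y$ satisfies $\ph_t\circ\kappa_t=\ph$. Thus $\ph$ is level convex for $\kappa_t^*J$, and $\kappa_1(\{\ph\le\eps\})=\{\ph+u\le\eps\}$.
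\end{proof}

\section{Proof of the main theorem}\label{Proof}

We first treat families of triples for fixed $J$, $J'$ and $\ph$. We then let these data vary using Weiss's lemma, and finally exhaust $V$. Call a triple {\em admissible} if $h$ and $k$ are diffeomorphisms and $\ph$ is level convex for $h^*J$. We deform triples in two standard ways. To {\em reparametrize} by a diffeotopy $\kappa_t$ is to form $(h\kappa_t,k\kappa_t,\kappa_t^*I)$. Alternatively, when the endpoints of $I$ are deformed, we can {\em drag} $I$ by appending their tracks. Dragging preserves straightness at each point where the endpoints do not change.

\begin{prop}\label{fixed}
Let $J,J'$ be complex structures on $V$, and let $\ph\co V\to[0,\infty)$ be proper with isolated critical points. Let $a<a'<b<b'$. Consider a family of admissible triples over a disk $\Sigma$ that are straight on $\{\ph\le a'\}$, and are straight on $\{\ph\le b'\}$ for $\sigma$ near $\partial\Sigma$. This can be deformed through admissible triples to a family that is straight on $\{\ph\le b\}$. Throughout, the triples are straight on $\{\ph\le a\}$, and on $\{\ph\le b'\}$ for $\sigma$ near $\partial\Sigma$. The maps $h,k$ change only on $\{\ph<b'\}$, and on $\{\ph\le a\}$ the change is arbitrarily $C^m$-small, for any preassigned $m$.
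\end{prop}

\begin{proof}
We raise the level below which the triples are straight, starting from a regular value in $(a,a')$ and ending at one in $(b,b')$. Reparametrizing by a diffeotopy supported in $\{a<\ph<b'\}$ respects all the side conditions, provided that admissibility is preserved. To cross an interval of regular values, we reparametrize by a diffeotopy that sends level sets to level sets and pushes the top of the interval to the bottom.

It remains to cross each of finitely many critical values. After relabeling the levels, $\ph$ is $h^*J$-convex for all $\sigma$, the critical value is 0, and it is the only one in an interval $[\alpha,\beta]\subset(a,b')$. We may assume the triples are straight near $\{\ph\le\gamma_3\}$, where $\alpha<\gamma_0<\gamma_1<\gamma_2<\gamma_3<0$. Apply Lemma~\ref{core} to $h^*J$, reparametrizing by its diffeotopy. Let $\Delta\subset L$ be the disk $|x|\le3/2$, and put $K=K(\gamma_0)$. Steps 1 and 2 below leave $h$ unchanged, and leave $k$ unchanged for $\sigma$ near $\partial\Sigma$.

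\smallskip
{\em Step 1. We make the triples straight on $\Delta$, changing nothing near $\{\ph\le\gamma_3\}$.}
Over $\Delta$, lift $I=(I_\tau)$ to a path of bundle isomorphisms $F_\tau\co TV|\Delta\to TV|k(\Delta)$ covering $k$, with $F_\tau^*J'=I_\tau$ and $F_1=dk$. We do this by subdividing the interval and composing the maps (\ref{T}), so that $F_\tau=dk$ wherever $I$ is constant. Since $F_0$ is complex linear and $\Delta$ is totally real for $h^*J$, the restrictions $F_\tau|T\Delta$ make $k|\Delta$ a formal totally real embedding into $(V,J')$. It is genuine near $\{\ph\le\gamma_3\}$ and near $\partial\Sigma$, and everything in this step is done relative to neighborhoods of these sets.

Gromov's theorem gives a $C^0$-small isotopy $e_t$ of $k|\Delta$ and monomorphisms $E_{t,\tau}$ covering $e_t$, with $E_{t,0}$ totally real, $E_{0,\tau}=F_\tau|T\Delta$, $E_{t,1}=de_t$ and $E_{1,\tau}=de_1$. As the isotopy is small, it extends to a path of diffeomorphisms $k_t$ differing from $k_0=k$ only on a compact subset of $\{\gamma_3<\ph<\beta\}$. Restriction to $T\Delta$ is a fibration from complex isomorphisms to totally real monomorphisms, and also from real isomorphisms to monomorphisms. Using these in turn, extend $E_{t,\tau}$ to isomorphisms $F_{t,\tau}$ with $F_{t,0}$ complex linear, $F_{0,\tau}=F_\tau$ and $F_{t,1}=dk_t$.

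Now $dk_1^{-1}F_{1,1-\tau}$ is a path of automorphisms of $TV|\Delta$ that starts at the identity and fixes $T\Delta$. It is the derivative of a diffeotopy fixing $\Delta$ pointwise, generated by a vector field vanishing on $L$ with the appropriate normal derivative. Composing $k_1$ with this diffeotopy shrinks the path $F_{1,\tau}$ to the constant path $F_{1,0}$. Pulling back $J'$ by all these isomorphisms deforms $I|\Delta$ to a constant path. By homotopy extension, this deformation extends over $V$ with the required endpoints.

\smallskip
{\em Step 2. We make the triples straight near $K$.}
First fix $\sigma$, and write $J_0=h^*J$ and $J_1=k^*J'$. We claim that $K$ has a $J_1$-Stein neighborhood, and that $\id_V$ is a $C^1$-limit of diffeomorphisms $g$, supported in $\{\ph<\beta\}$, that are holomorphic from $J_0$ to $J_1$ near $K$.

Enlarge $\Delta$ to a $J_0$-totally real $n$-manifold, and take the flat extension of its inclusion into $(V,J_1)$. This has the 1-jet of the identity along $\Delta$ by Step~1, and can be taken to be the identity near $\{\ph\le\gamma_3\}$. Splice it into the identity in a thin neighborhood of the disk $\Delta'\subset\Delta$ given by $|x|\le5/4$. We obtain a diffeomorphism $g_0$, arbitrarily $C^1$-close to the identity and fixing $K(\gamma_3)$ pointwise, such that $\tilde J=g_0^*J_1$ agrees with $J_0$ near $\{\ph\le\gamma_3\}$ and to infinite order along $\Delta'$. Lemma~\ref{surround} applies to $\tilde J$ with levels $\gamma_2<\gamma_3$. A small sublevel set of the resulting function is a $\tilde J$-Stein neighborhood $U\subset\{\ph<\beta\}$ of $K(\gamma_2)$. Then $g_0(U)$ is a $J_1$-Stein neighborhood of $K$. Regard it as a submanifold of $\C^N$ with holomorphic neighborhood retraction $\pi$, and $g_0|U$ as a map to $\C^N$.

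We now use the method of H\"ormander and Wermer \cite{HW}. Lemma~\ref{surround}, applied to $J_0$ with levels $\gamma_1<\gamma_2$, gives for each small $\delta$ a $J_0$-Stein open set $\Omega_\delta\subset U$ that contains $K(\gamma_1,\delta)$ and lies within distance $\delta$ of $K(\gamma_2,R\delta)$. On $\Omega_\delta$, the form $\bar\partial g_0$ and all its derivatives are $O(\delta^q)$ for every $q$. Solve $\bar\partial w=\bar\partial g_0$ on $\Omega_\delta$ with the $L^2$ estimate. For some $c>0$ independent of $\delta$, the set $\Omega_\delta$ contains the $2c\delta$-neighborhood of $K$. Interior estimates on balls of radius $c\delta$ lose only a fixed power of $\delta$, so $w$ is $O(\delta^q)$ in $C^1$ on the $c\delta$-neighborhood, for every $q$. Let $\chi_\delta$ be supported in that neighborhood and equal to 1 near $K$, with $d\chi_\delta=O(\delta^{-1})$. The maps $g=\pi(g_0-\chi_\delta w)$, extended by $g_0$, are holomorphic near $K$ and converge to $g_0$ in $C^1$. This proves the claim.

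Now let $\sigma$ vary. The maps $q_\sigma=k_\sigma h_\sigma^{-1}$ go between the fixed complex manifolds $(V,J)$ and $(V,J')$, and we must make them holomorphic near $\hat K_\sigma=h_\sigma(K_\sigma)$. They already are so for $\sigma$ outside a compact set $\Sigma'\subset\inter\Sigma$. Choose finitely many cutoff functions $\mu_i$ supported in $\inter\Sigma$, with the sets $\inter\{\mu_i=1\}$ covering $\Sigma'$. By the claim, if the supports are small enough, there are Stein open sets $U_i\subset(V,J')$ and cutoff functions $\nu_i$ on $V$ such that for all $\sigma\in\supp\mu_i$,
$$\nu_i=1\text{ near }\hat K_\sigma,\qquad \supp\nu_i\subset q_\sigma^{-1}(U_i)\cap h_\sigma(\{\ph<\beta\}).$$
Fix an embedding and retraction for each $U_i$. These let us form convex combinations of nearby maps into $U_i$, preserving holomorphicity where the coefficients are locally constant on $V$.

For each $\sigma_0\in\supp\mu_i$, the claim gives a map arbitrarily $C^1$-close to $q_{\sigma_0}$ and holomorphic near $\hat K_{\sigma_0}$. The same map serves for all $\sigma$ near $\sigma_0$. Combining finitely many of these by a partition of unity in $\sigma$ gives a family $q^i_\sigma$ over $\supp\mu_i$ that is holomorphic near $\hat K_\sigma$ and arbitrarily $C^1$-close to $q_\sigma$ on $\supp\nu_i$. For $i=1,2,\dots$ in turn, deform the current family toward $q^i_\sigma$ using the coefficient $t\mu_i\nu_i$, $0\le t\le1$. The cutoffs and retractions were fixed before the approximations, so the whole deformation is arbitrarily $C^1$-small, and in particular passes through diffeomorphisms. The maps remain holomorphic on $h_\sigma(\{\ph<\gamma_0\})$, so the corresponding change in $k=qh$ is $C^m$-small on $\{\ph\le a\}$ by the Cauchy estimates. The final maps are holomorphic near $\hat K_\sigma$, locally uniformly in $\sigma$.

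Drag $I$ along this deformation. Since $I$ was constant on $K$ and the deformation is $C^1$-small, $I$ becomes a uniformly short loop at each point of a neighborhood of $K$ in $\Sigma\times V$. Contract these loops along geodesics in the fibers of the bundle of complex structures, using a cutoff function. This does not affect constant loops, and it makes the triples straight near $K$.

\smallskip
{\em Step 3.} Apply Lemma~\ref{shrink} to $h^*J$ and the neighborhood just obtained. Reparametrizing by its diffeotopy preserves admissibility and makes the triples straight on $\{\ph\le\eps\}$ for some $\eps>0$. The critical value has been crossed.
\end{proof}

\begin{prop}\label{stage}
In the setting of Theorem~\ref{main}, let $a<a'<b$, and suppose each $I_s$ is constant on $\{\ph_s\le a'\}$. Given $m$ and $\eps>0$, there is a family of admissible triples over $P\times[0,1]$, equal to $(\id,\id,I_s)$ when $t=0$ or $s\in Q$, that are straight on $\{\ph_s\le b\}$ when $t=1$. On $\{\ph_s\le a\}$, they are all straight, with $h$ and $k$ at $C^m$-distance less than $\eps$ from the identity.
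\end{prop}

\begin{proof}
Choose a compact set $N\subset V$ whose interior contains every $\{\ph_s\le b+1\}$. Let $\cG$ be the space of tuples $(s,h,k,I,c)$ such that:
\begin{itemize}
\item $s\in P$, and $(h,k,I)$ is an admissible triple for $J_s,J'_s,\ph_s$;
\item $h$ and $k$ are the identity outside $N$, and are at $C^m$-distance less than $\eps$ from it on $\{\ph_s\le a\}$;
\item $a<c<b+1$, and the triple is straight on $\{\ph_s\le c\}$.
\end{itemize}
Let $\cH\subset\cG$ be the open subset where $c>b$. Denote the fibers over $s$ by $\cH_s\subset\cG_s$.

Each inclusion $\cH_s\subset\cG_s$ is a weak equivalence. To see this, consider a map $(\Sigma,\partial\Sigma)\to(\cG_s,\cH_s)$. Choose $a<a_1<a_2<b<b_1<b_2<b+1$ with $c>a_2$ on $\Sigma$ and $c>b_2$ near $\partial\Sigma$, and apply Proposition~\ref{fixed} with levels $a_1,a_2,b_1,b_2$. Before deforming the triples, lower the function $c$ so that it equals $b_1$ on $\partial\Sigma$, is at most $b_1$ everywhere, and equals $a_1$ outside a sufficiently thin collar. Afterwards, raise it to $b_1$. This is a homotopy of maps of pairs that ends in $\cH_s$.

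Next we show that $\cG\to P$ is a microfibration. Let $s(\sigma,t)$ be a homotopy of a disk in $P$, lifted at $t=0$ by $(h_\sigma,k_\sigma,I_\sigma,c_\sigma)$. Put $C_\sigma=\{\ph_{s(\sigma,0)}\le c_\sigma\}$, and let $\hat J_{\sigma,t}$ be either $h_\sigma^*J_{s(\sigma,t)}$ or $k_\sigma^*J'_{s(\sigma,t)}$. We claim that for small $t$ there is a family of diffeomorphisms $g_{\sigma,t}$ supported in $N$, with
\begin{equation}\label{transport}
g_{\sigma,0}=\id,\qquad g_{\sigma,t}^*\hat J_{\sigma,t}=\hat J_{\sigma,0}\ \text{ on }C_\sigma.
\end{equation}
In both cases $\ph_{s(\sigma,0)}$ is level convex for $\hat J_{\sigma,0}$ on $C_\sigma$, and hence near it. Indeed, the two structures agree on $C_\sigma$, so have equal 1-jets at its regular points, while at critical points the Levi form depends only on their values. Slightly larger regular sublevel sets then exhibit a strictly pseudoconvex neighborhood $D\subset N$ of $C_\sigma$, relatively compact in a $\hat J_{\sigma,0}$-Stein manifold. By Hamilton's theorem, we can cover the disk by finitely many open sets $\Sigma_i$ such that, for $\sigma\in\Sigma_i$ and small $t$, there is a family of holomorphic embeddings $G^i_{\sigma,t}$ of $(D_i,\hat J_{\sigma,t})$ in a fixed complex manifold, where $C_\sigma\subset D_i\subset N$. Let $\mu_i$ be a subordinate partition of unity, and put $t_0=0$ and $t_i=t(\mu_1+\dots+\mu_i)(\sigma)$. Compose the maps $(G^i_{\sigma,t_i})^{-1}\circ G^i_{\sigma,t_{i-1}}$ in order, reading this as the identity when $\mu_i(\sigma)=0$. For small $t$, the composite is defined on a uniform neighborhood of $C_\sigma$, is holomorphic from $\hat J_{\sigma,0}$ to $\hat J_{\sigma,t}$, and tends to the identity as $t\to0$. Cutting it off proves the claim.

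Compose $h_\sigma$ and $k_\sigma$ on the right with their respective $g_{\sigma,t}$, drag $I_\sigma$, and decrease $c_\sigma$ by $\max_N|\ph_{s(\sigma,t)}-\ph_{s(\sigma,0)}|$. By (\ref{transport}) the triples stay straight on $C_\sigma$, which contains the new sublevel set. The maps are still the identity outside $N$, and the remaining conditions are open. This gives the lift for small $t$.

Let $\cE\to P$ be the space of paths that lie in a single fiber $\cG_s$, start at $(s,\id,\id,I_s,a')$, and end in $\cH_s$. Its fibers are homotopy fibers of the inclusions $\cH_s\subset\cG_s$, so they are nonempty and weakly contractible. It is also a microfibration. A lifting problem for $\cE$ is a lifting problem for $\cG$ over $\Sigma\times[0,1]^2$, with the lift given over two adjacent sides of the square. This pair is homeomorphic to a cylinder on a disk together with its base, so the lift extends to a neighborhood of those sides. The condition on the ends of the paths persists for small time because $\cH$ is open. Over $Q$, there is a section of $\cE$ given by the paths that merely increase $c$ from $a'$ to $b+\frac12$. By Weiss's lemma it extends over $P$, and the extension is the required family.
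\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If no levels $a<a'$ are given, choose negative ones. Choose $a<a_0<a_1=a'<a_2<\cdots$ tending to infinity. Inductively, suppose we have reached admissible triples $(h^j_s,k^j_s,I^j_s)$ that are straight on $\{\ph_s\le a_{j+1}\}$, beginning with $(\id,\id,I_s)$ for $j=0$. Apply Proposition~\ref{stage} to $(h^j_s)^*J_s$, $(k^j_s)^*J'_s$ and $I^j_s$, with levels $a_j,a_{j+1},a_{j+2}$, with $m=j+2$, and with some $\eps_j>0$. Compose the resulting diffeomorphisms with $h^j_s$ and $k^j_s$, and run this deformation over $1-2^{-j}\le t\le1-2^{-j-1}$.

On $\{\ph_s\le a_j\}$, all stages from the $j$th on are straight and as $C^{j+2}$-small as we please. If the $\eps_j$ decrease rapidly enough, the family therefore extends continuously to $t=1$, where it is straight. Being an embedding and level convexity are open conditions on each of these compact sets, so we can assume they hold in the limit. We can likewise assume that for $j\ge2$,
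$$h_{s,1}(\{\ph_s\le a_{j-2}\})\ \subset\ h^j_s(\{\ph_s\le a_{j-1}\})\ \subset\ h_{s,1}(\{\ph_s\le a_j\}).$$
The middle set is a sublevel set of a strictly plurisubharmonic exhaustion of $(V,J_s)$. Functions holomorphic near it are thus uniform limits on it of functions holomorphic on $V$ \cite[\S5.2]{Ho}. Hence $h_{s,1}(V)$ is Runge, and (a)--(c) hold.

For the last assertion, note that on $\{\ph_s\le a_0\}$ the triples are straight, with $h_{s,t}$ and $k_{s,t}$ arbitrarily $C^2$-close to the identity. Using an exponential map and a fixed cutoff, form a diffeomorphism $\kappa_{s,t}$ supported in $\{\ph_s<a_0\}$ that equals $k_{s,t}^{-1}$ on $\{\ph_s\le a\}$. It is $C^2$-close to the identity, and equals it when $t=0$ or $s\in Q$. Reparametrizing by it preserves (a)--(c).
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{almost}]
Repeat the preceding proofs with $h$ discarded, and $h^*J$ replaced by an arbitrary almost-complex structure $\hat J$ for which $\ph$ is level convex. Where $h$ was required to be equal or close to the identity, require $\hat J$ to be equal or close to $J_s$. Section~\ref{Cores} and Step~1 did not use integrability. Apart from the Runge property, it was used in only two places.

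The first was the microfibration property of $\cG$. Now keep $k_\sigma$ fixed, and write $J'_t=k_\sigma^*J'_{s(\sigma,t)}$. By homotopy lifting and a cutoff, for small $t$ there is a family of automorphisms $T_t$ of $TV$ with $T_0=\id$, conjugating $J'_0$ to $J'_t$ on $C_\sigma$ and $J_{s(\sigma,0)}$ to $J_{s(\sigma,t)}$ outside $N$. Conjugate $\hat J$ and $I$ by $T_t$. Then append to $I$ the conjugates of $J'_\tau$ by $T_tT_\tau^{-1}$, $0\le\tau\le t$. The resulting path ends at $J'_t$ and is constant on $C_\sigma$, so we can finish as before.

The second was Step~2. After Step~1, the structures $\hat J$ and $J_1=k^*J'$ agree on $\Delta$. The subset of $\Sigma\times\Delta$ where $\cL_{J_1}\ph$ fails to be positive is compact. It misses $\{\ph\le\gamma_3\}$ and $\partial\Sigma$, and it misses $p$ by (\ref{coords}). Choose $\mu\ge0$ positive on it, with compact support in $\inter\Sigma\times(B\cap\{\ph>\gamma_3\})$. The flow $\kappa_t$ of $\mu|y|^2Y$ agrees with the identity to first order along $L$, and on $\Delta$,
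$$\cL_{J_1}(\ph\circ\kappa_t)=\cL_{J_1}\ph+t\mu\,(Y\ph)\,\cL_{J_1}|y|^2.$$
Since $\Delta$ is totally real, this is positive for large $t$. Deform $k$ to $k\kappa_t^{-1}$, dragging $I$. The triples stay straight on $\Delta$ and near $\{\ph\le\gamma_3\}$, and now $\ph$ is convex near $\Delta$ for both $\hat J$ and the new $J_1$.

For a function $\chi$ with values in $[0,1]$, supported near $\Delta$ in $\{|x|<3/2\}$, let $\hat J_\chi$ be the conjugate of $\hat J$ by $1+\chi(T-1)$, where $T=T(\hat J,J_1)=1+O(|y|)$. As a smooth function of the point and the number $\chi$, this is $\hat J+\chi(J_1-\hat J)+O(|y|^2)$. Hence on unit vectors,
$$\cL_{\hat J_\chi}\ph=(1-\chi)\cL_{\hat J}\ph+\chi\cL_{J_1}\ph+O\big(|y|(1+|d\chi|)\big).$$
Take $\chi=t\chi_1(x)\chi_2(y)$, $0\le t\le1$, where $\chi_1=1$ for $|x|\le5/4$ and $\chi_2=1$ near 0. Choosing $\chi_2$ to be a slowly varying function of $\log|y|$ with small support makes the error arbitrarily small. We have then deformed $\hat J$, keeping $\ph$ convex, until it equals $J_1$ near $K$. It is unchanged wherever it already equaled $J_1$. After dragging, $I$ is constant on $K$ and is a loop near $K$, which we contract as before.
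\end{proof}

The remaining two proofs use Theorem~\ref{main}. With the first assertion of Theorem~\ref{almost} in its place, they also give the nonintegrable versions, completing the proof of that theorem.

\begin{proof}[Proof of Theorem~\ref{compact}]
Let $(J_s,f_s,I_s)$ be a family in $\cF(W,X)$ over a disk $P$, with $I_s$ constant for $s\in Q=\partial P$. We must make all the paths constant, keeping them constant over $Q$. A partition of unity gives $J_s$-convex functions $\ph_s$ with regular maximal level $\partial W=\ph_s^{-1}(1)$, and we perturb them in the interior to have isolated critical points. Choose $b<1$ such that no $\ph_s$ has a critical value in $[b,1]$. Pushing along gradient lines, level by level, gives isotopies $c_{s,t}\co W\to W$ from the identity, whose images are regular sublevel sets, with $c_{s,1}(W)=\{\ph_s\le b\}$. First pull the family back by $c_{s,t}$. Next apply Theorem~\ref{main} to $V=\inter W$, with $J'_s=f_s^*J_X$ and exhaustion $(1-\ph_s)^{-1}$. Writing $c=c_{s,1}$, continue the deformation by
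$$\big(c^*h_{s,t}^*J_s,\ \ f_s\circ k_{s,t}\circ c,\ \ c^*I_{s,t}\big).$$
This lies in $\cF(W,X)$ by (a), is independent of $t$ over $Q$, and has constant paths at $t=1$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
The embeddings for which $f^*J_X$ is homotopic to a Stein structure form a union of path components containing $\Emb_{\St}(U,X)$. Let $f_s$ be a family of these over a disk $P$, with Stein images over $\partial P$. Since $P$ is contractible, there is a family of paths from one Stein structure $J$ on $U$ to $J'_s=f_s^*J_X$. Apply Theorem~\ref{main} with $J_s=J$ and $Q=\emptyset$. For $t<1$, the embedding $f_s\circ k_{s,t}$ has the same image as $f_s$, by (c). For $t=1$ its image is Stein, by (a) and (b). (Diffeomorphisms converging to a nonsurjective embedding are used similarly in \cite[Section~4]{FS} to construct a nontame family.) We have deformed the disk into $\Emb_{\St}(U,X)$ while keeping its boundary there, as required.
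\end{proof}

\end{document}
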